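\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\pA}{\mathsf A}
\newcommand{\pB}{\mathsf B}
\newcommand{\pC}{\mathsf C}
\newcommand{\pD}{\mathsf D}
\newcommand{\eps}{\varepsilon}

\title{PL standardness of the census sphere \(Q\) by handle cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, computer-free proof of the theorem of Faber and Murphy
that the exceptional four-pentachoron triangulation \(Q\) in the census
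of Burke, Burton and Spreer is PL homeomorphic to the standard
\(4\)-sphere. The argument takes place in \(Q\) itself. Two of the
pentachora contain an evident \(2\)-sphere, and a linking number in one
vertex link turns out to be even. This allows the neighbourhood of the
sphere to be cut into two handles in a new way, after which \(Q\) is the
union of a \(4\)-ball and a manifold with one handle of each index
\(0,1,2\). Property~R shows that the second piece is also a ball. No
auxiliary triangulation, fibration or theorem on Cappell--Shaneson
spheres is needed.
\end{abstract}

\section{The census sphere and its standardness}\label{sec:intro}

The census of Burke, Burton and Spreer contains 647 triangulations of
homotopy \(4\)-spheres with four pentachora, and their search connected
all but one of these to the standard sphere~\cite[Section~5]{BBS}. The
exception, which they call \(Q\), has Regina isomorphism signature
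\begin{equation}\label{eq:sig}
 \texttt{eAMPcaabcddd+aoa+aAa8aQara}
\end{equation}
and face vector \((2,2,8,10,4)\). Here a pentachoron is a \(4\)-simplex,
and two facets of one pentachoron may be glued to each other. The
following theorem and its corollary are due to Faber and
Murphy~\cite{FM}. Our contribution is a proof that can be checked by hand.

\begin{theorem}\label{thm:main}
The triangulation \(Q\) is PL homeomorphic to the standard \(S^4\).
\end{theorem}

\begin{corollary}[Small homotopy spheres]
A homotopy \(4\)-sphere that has a generalized triangulation with at most
four pentachora is PL standard.
\end{corollary}

\begin{proof}
Facets are glued in pairs, so there are two or four pentachora. Every
case other than \(Q\) is settled in~\cite[Tables~1--2 and Section~5]{BBS}.
\end{proof}

\paragraph{Proof strategy.}
The cells of \(Q\) give a handle decomposition, which can be read
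upwards from the vertices or downwards from the pentachora. We modify it
once and then cancel handles from both ends.
Section~\ref{sec:sphere} finds a \(2\)-sphere \(S\subset Q\) whose
neighbourhood \(N\) contains the handle of one vertex.
Section~\ref{sec:link} finds an annulus in the link of that vertex, and
shows that its two boundary curves are meridians of \(S\) with linking
number \(\pm2\). Because this number is even, \(N\) splits into a ball
and a \(2\)-handle adapted to the annulus. In Section~\ref{sec:handles}
we give the ball to the lower end and the \(2\)-handle to the upper end.
The cancellations are then visible in the list of faces, and leave
\[
 Q=X\cup Y,\qquad X\cong D^4,\qquad
 Y\cong(S^1\times D^3)\cup(\text{one \(2\)-handle}).
\]
Gabai's Property~R theorem implies that \(Y\) is a ball.

\paragraph{Relation to earlier work.}
The proof in~\cite{FM} replaces \(Q\) by a model with 832 pentachora and
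finds a \(2\)-sphere there. Machine certificates, including a collapse
of 209,144 steps, identify its exterior with the ideal triangulation of
Budney, Burton and Hillman~\cite{BBH} and show that this exterior
fibers. The conclusion then comes from Gompf's theorem that both
framings of the relevant Cappell--Shaneson sphere are
standard~\cite{Gompf}. We take from~\cite{FM} the idea of splitting \(Q\)
along the boundary of a neighbourhood of a \(2\)-sphere, but use none of
its results.

The link between two pentachora of \(Q\) and the triangulation
of~\cite{BBH} was noticed in~\cite[Section~5]{BBS}. Order-preserving
gluings, the dual cell structure, and the splitting of a vertex link
into solid tori are all used in~\cite{BBH}. Our cancellations are in the
spirit of those found by Akbulut and Kirby~\cite{AK} and by Aitchison and
Rubinstein~\cite{AR} for Cappell--Shaneson spheres with the easier of the
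two framings. The change of framing in Lemma~\ref{lem:recut} is the
classical fact that Gluck's twist has order two~\cite{Gluck}, and
Lemma~\ref{lem:mazur} is a well-known consequence of Property~R.

We work in the PL category, using the basic theory of regular
neighbourhoods and handles~\cite[Chapters~3 and~6]{RS}. As is customary
in dimensions at most four, we pass freely between PL and smooth
descriptions of handles and framings.

\section{An ordered model and its marked sphere}\label{sec:sphere}

\subsection{The cells and handles of \texorpdfstring{\(Q\)}{Q}}

Appendix~\ref{sec:decode} decodes \eqref{eq:sig} and numbers the
vertices of each pentachoron \(0,\dots,4\) so that all gluings preserve
order. We describe an \(n\)-simplex by the list
\(\sigma=(\sigma_0,\dots,\sigma_n)\) of its faces, where \(\sigma_i\) is
opposite vertex \(i\). The pentachora are
\begin{equation}\label{eq:pent}
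\begin{aligned}
 \pA&=(a,b,b,a,t), &\qquad \pB&=(p,q,r,p,t),\\
 \pC&=(r,x,y,q,z), & \pD&=(y,w,z,x,w).
\end{aligned}
\end{equation}
The identities \((\sigma_j)_i=(\sigma_i)_{j-1}\), for \(i<j\), sort the
faces of the ten tetrahedra into eight triangles:
\begin{equation}\label{eq:tet}
\begin{aligned}
 a&=(\alpha,\alpha,\alpha,\gamma), &\quad
 b&=(\alpha,\beta,\alpha,\delta), &\quad
 t&=(\gamma,\delta,\delta,\gamma), &\quad
 p&=(\eps,\zeta,\eps,\gamma),\\
 q&=(\eps,\eta,\zeta,\delta), &
 r&=(\zeta,\eta,\eps,\delta), &
 x&=(\zeta,\delta,\eta,\theta), &
 y&=(\eta,\delta,\zeta,\eta),\\
 z&=(\delta,\theta,\eta,\delta), &
 w&=(\eta,\theta,\delta,\theta).
\end{aligned}
\end{equation}
The last vertex \(o\) of \(\pA\) is identified with no other vertex, and
all the remaining vertices become one point \(v\). There are two edges:
a loop \(e\) at \(v\), and an edge \(f\) from \(v\) to \(o\). We have
\(\alpha=(f,f,e)\) and \(\beta=(f,f,e)\), while each of the other six
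triangles has face list \((e,e,e)\).

The census records that \(Q\) is a closed PL manifold. This is also
reproved below, since both vertex links will be recognized as \(S^3\).
Any of the triangles \((e,e,e)\) kills the only generator of
\(\pi_1(Q)\). As \(\chi(Q)=2\), it follows that \(H_2(Q)=0\).

For each cell \(\sigma\), let \(H_\sigma\) be the usual handle, namely
the star of its barycentre in the second barycentric subdivision. Read
\emph{upwards}, \(H_\sigma\) has index \(\dim\sigma\) and is attached to
the handles of the faces of \(\sigma\). Read \emph{downwards}, it has
index \(4-\dim\sigma\) and is attached to the handles of the cells having
\(\sigma\) as a face. In the downward reading, the \(2\)-handle of a
triangle runs over the \(1\)-handle of a tetrahedron once for each
occurrence in \eqref{eq:tet}.

\subsection{Recognizing the vertex links}

One elementary lemma serves for both links.

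\begin{lemma}[Hopf links from a collapse]\label{lem:hopf}
Let \(L\) be a connected complex obtained by pairing all faces of
finitely many ordered tetrahedra by order-preserving maps, with
\(\chi(L)=0\) and \(H_1(L)=0\). Let \(K\) be a subcomplex of the
\(2\)-skeleton that contains every edge and collapses to a circle
\(\kappa\). Let \(k\) be a cycle in the dual graph that crosses no
triangle of \(K\). Then \(L\cong S^3\), and \(\kappa\cup k\) is a Hopf
link.
\end{lemma}

\begin{proof}
Since \(\chi(L)=0\), the complex is a closed
\(3\)-manifold~\cite[\S60]{ST}, hence a homology sphere. Let \(\Gamma\)
be the graph dual to the cells outside \(K\). By Alexander duality
\(\Gamma\) has the homology of a circle, so it collapses to \(k\). The
complementary regular neighbourhoods of \(K\) and \(\Gamma\) are
therefore solid tori with cores \(\kappa\) and \(k\). A genus-one
Heegaard splitting of a homology sphere is the standard splitting of
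\(S^3\).
\end{proof}

Let \(\Lambda\) be the complex obtained from the tetrahedron \(t\) by
gluing \(t_0\) to \(t_3\) and \(t_1\) to \(t_2\), with no further
identifications. It is a copy of the link of \(o\). It has one vertex,
two triangles \(\gamma,\delta\), and two edges: the edge \(03\), and an
edge \(j\) formed from the other five. The triangle \(\delta\) closes up
to a M\"obius band \(F\) with core \(j\) and boundary \(03\), and
\(\partial\gamma=j-j+j\). Thus \(\chi(\Lambda)=0\) and
\(H_1(\Lambda)=0\). Lemma~\ref{lem:hopf}, with \(K=F\), shows that
\(\Lambda\cong S^3\) and that the dual loop \(c\) crossing \(\gamma\) is
unknotted.

\subsection{The sphere and its neighbourhood}

Regard \(\pA\) and \(\pB\) as cones on \(t\) from their last vertices.
Then \(a,p\) are cones on \(\gamma\), and \(b,q,r\) are cones on
\(\delta\). If we keep the gluings \(a,b,t,p\) and glue the facets \(q\)
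and \(r\) of \(\pB\) to each other, we obtain the suspension \(R\) of
\(\Lambda\). So \(R\cong S^4\), and the suspension \(S\) of \(c\) is an
unknotted \(2\)-sphere in \(R\).

The sphere \(S\) meets \(q\) and \(r\) only in the last vertex of
\(\pB\). It is therefore also an embedded sphere in \(Q\), where this
vertex is \(v\). Put
\begin{equation}\label{eq:P}
 P=\bigcup\bigl\{H_\sigma:\
 \sigma\in\{o,f,\alpha,\beta,\gamma,a,b,t,p,\pA,\pB\}\bigr\}.
\end{equation}
These are exactly the cells of \(\pA\) and \(\pB\) that do not lie in
\(q\) or \(r\). Hence \(P\) is the same whether it is formed in \(Q\) or
in \(R\).

In \(Q\), the sphere \(S\) is the union of a cone in \(H_v\) and the
locally flat, properly embedded disc \(S\cap P\). Their common boundary
\(k\subset\partial H_v\) is the dual loop that runs through the corner of
\(\pB\) at its last vertex and crosses the corner of \(p\) there. Choose
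a thin regular neighbourhood \(V\) of the disc in \(P\), and set
\[
 N=H_v\cup V,\qquad G=\cl(P\setminus V).
\]
Thus \(N\) is the ball \(H_v\) with a \(2\)-handle attached along \(k\).

\begin{lemma}[The complement of the disc]\label{lem:G}
The manifold \(G\) is PL homeomorphic to \(S^1\times D^3\).
\end{lemma}

\begin{proof}
Work in \(R\). The cells of \(R\) not listed in \eqref{eq:P} form the
cone \(J\) on \(F\) from the last vertex of \(\pB\). So
\(\cl(R\setminus P)\) is a regular neighbourhood of \(J\), and
\(\cl(R\setminus G)\) is a regular neighbourhood of \(J\cup S\). Since
\(c\) misses \(F\), the cone \(J\) meets \(S\) only in its cone point,
and \(J\cup S\) collapses to \(S\). Hence \(G\) is the exterior of the
unknotted sphere \(S\subset R\).
\end{proof}

\section{An annulus in the link of \texorpdfstring{\(v\)}{v}}\label{sec:link}

\subsection{Corners and the annulus}

Identify \(L=\partial H_v\) with the link of \(v\). If vertex \(i\) of a
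cell \(\sigma\) is \(v\), write \(\sigma^i\) for the corner of \(\sigma\)
at that vertex. It is a simplex of \(L\), ordered by the other vertices
of \(\sigma\). The vertices of \(L\) are \(e^0,e^1,f^0\). A triangle
\(\tau=(e,e,e)\) contributes a loop \(\tau^0\) at \(e^0\), an edge
\(\tau^1\) from \(e^1\) to \(e^0\), and a loop \(\tau^2\) at \(e^1\). The
remaining edges are \(\alpha^0,\beta^0,\alpha^1,\beta^1\), which end at
\(f^0\). The face vector of \(L\) is \((3,22,38,19)\), so \(\chi(L)=0\)
and \(L\) is a closed \(3\)-manifold. The corners of a tetrahedron
\(T=(T_0,T_1,T_2,T_3)\) have boundaries
\begin{equation}\label{eq:bd}
\begin{aligned}
 \partial T^0&=T_3^0+T_1^0-T_2^0, &\qquad
 \partial T^1&=T_3^1+T_0^0-T_2^1,\\
 \partial T^2&=T_3^2+T_0^1-T_1^1, &
 \partial T^3&=T_2^2+T_0^2-T_1^2.
\end{aligned}
\end{equation}
The loop \(k\) crosses only the triangle \(p^3\).

Consider the corner of \(\pD\) at vertex \(0\), a tetrahedron with
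vertices \(1,2,3,4\). Its faces \(123\) and \(234\) are glued in this
order to form \(w^0\), and its edge \(23\) is the loop \(\theta^0\). Take
the path of three segments
\[
 (\text{barycentre of }123)\longrightarrow 2\longrightarrow 3
 \longrightarrow(\text{barycentre of }234),
\]
and cone it to the barycentre of the tetrahedron. The gluing identifies
the first segment with the last, so the cone becomes an embedded annulus
\(U\subset L\). Its boundary consists of \(\theta^0\) and the dual loop
\(\ell\) crossing \(w^0\). The annulus misses \(k\), and it meets the
\(1\)-skeleton of \(L\) only in \(\theta^0\).

\subsection{The collapse and the linking number}

\begin{proposition}\label{prop:link}
The link \(L\) is a \(3\)-sphere, \(k\cup\ell\) is a Hopf link, and
\(\lk(\theta^0,\ell)=\pm2\).
\end{proposition}

\begin{proof}
Start with the circle \(\theta^0\) and add the other 21 edges of \(L\) in
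the order of Table~\ref{tab:link}. Each edge comes with a new cell.
Either this is a vertex, or it is a triangle whose boundary contains the
new edge exactly once and otherwise contains only earlier edges. The
resulting complex \(K\) therefore collapses to \(\theta^0\). It contains
every edge of \(L\), and it does not contain \(p^3\).

\begin{table}[htbp]
\centering\small
\caption{The construction of \(K\); read the left half first. The
relations come from \eqref{eq:tet} and \eqref{eq:bd}, and the classes lie
in \(H_1(L\setminus\ell)\).}
\label{tab:link}
\medskip
\begin{tabular}{@{}lllr@{\qquad}lllr@{}}
\toprule
Edge & Cell & Relation & Class & Edge & Cell & Relation & Class\\
\midrule
\(\delta^0\) & \(w^0\) & \(2\theta^0-\delta^0=m\) & \(2g-m\) &
\(\delta^2\) & \(z^2\) & \(\delta^2+\delta^1=\theta^1\) & \(m-3g\)\\
\(\eta^0\) & \(z^0\) & \(\delta^0+\theta^0=\eta^0\) & \(3g-m\) &
\(\eta^2\) & \(y^2\) & \(\eta^2+\eta^1=\delta^1\) & \(m-2g\)\\
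\(\zeta^0\) & \(y^0\) & \(\eta^0+\delta^0=\zeta^0\) & \(5g-2m\) &
\(\zeta^2\) & \(x^3\) & \(\eta^2+\zeta^2=\delta^2\) & \(-g\)\\
\(\eps^0\) & \(r^0\) & \(\delta^0+\eta^0=\eps^0\) & \(5g-2m\) &
\(\eps^2\) & \(r^3\) & \(\eps^2+\zeta^2=\eta^2\) & \(m-g\)\\
\(\gamma^0\) & \(t^0\) & \(\gamma^0+\delta^0=\delta^0\) & \(0\) &
\(\theta^2\) & \(x^2\) & \(\theta^2+\zeta^1=\delta^1\) & \(2m-5g\)\\
\(\delta^1\) & \(e^1\) & tree edge & \(0\) &
\(\gamma^2\) & \(t^2\) & \(\gamma^2+\gamma^1=\delta^1\) & \(0\)\\
\(\theta^1\) & \(w^1\) & \(\theta^1+\eta^0=\delta^1\) & \(m-3g\) &
\(\alpha^0\) & \(f^0\) & tree edge & \(0\)\\
\(\eta^1\) & \(z^1\) & \(\delta^1+\delta^0=\eta^1\) & \(2g-m\) &
\(\alpha^1\) & \(a^1\) & \(\gamma^1+\alpha^0=\alpha^1\) & \(0\)\\
\(\zeta^1\) & \(q^1\) & \(\delta^1+\eps^0=\zeta^1\) & \(5g-2m\) &
\(\beta^0\) & \(b^0\) & \(\delta^0+\beta^0=\alpha^0\) & \(m-2g\)\\
\(\eps^1\) & \(r^1\) & \(\delta^1+\zeta^0=\eps^1\) & \(5g-2m\) &
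\(\beta^1\) & \(b^2\) & \(\delta^2+\alpha^1=\beta^1\) & \(m-3g\)\\
\(\gamma^1\) & \(t^1\) & \(\gamma^1+\gamma^0=\delta^1\) & \(0\) & & & &\\
\bottomrule
\end{tabular}
\end{table}

Close each edge to a loop using the maximal tree
\(\delta^1\cup\alpha^0\). In \(H_1(L\setminus\ell)\), let \(g\) be the
class of \(\theta^0\) and \(m\) the class of \(\partial w^0\). Since
\(\ell\) crosses \(w^0\) once, \(m\) is a meridian of \(\ell\). Every
other triangle misses \(\ell\), so its boundary is zero. This gives the
classes in the table. The triangle \(p^3\) now supplies the relation
\(2\eps^2=\zeta^2\), which reads \(2(m-g)=-g\). Thus
\begin{equation}\label{eq:two}
 g=2m.
\end{equation}
The group \(H_1(L)\) is generated by \(\theta^0\), and \(m\) vanishes
there, so \(H_1(L)=0\). By Lemma~\ref{lem:hopf}, \(L\cong S^3\) and
\(k\cup\theta^0\) is a Hopf link. The annulus \(U\) gives an isotopy from
\(\theta^0\) to \(\ell\) in the complement of \(k\), so \(k\cup\ell\) is
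a Hopf link too. Finally, \eqref{eq:two} says that
\(\lk(\theta^0,\ell)=\pm2\).
\end{proof}

\section{Handle cancellation and proof of the theorem}\label{sec:handles}

\subsection{Cutting the neighbourhood in a new way}

Since \(V\) is thin, \(U\) and the \(1\)-skeleton of \(L\) lie in
\(\partial N\). The annulus \(U\) defines a framing of \(\ell\).

\begin{lemma}[The new handle]\label{lem:recut}
There is a submanifold \(W=D^2\times D^2\) of \(N\) such that
\(Z=\cl(N\setminus W)\) is a \(4\)-ball and
\(W\cap\partial N=\partial D^2\times D^2\) is a thin tubular
neighbourhood of \(\ell\), with the framing defined by \(U\).
\end{lemma}

\begin{proof}
The handle \(V\) is attached along the unknot \(k\). Its framing is the
self-intersection of \(S\), which is zero because \(H_2(Q)=0\). As
\(k\cup\ell\) is a Hopf link, we may identify \(N\) with
\(S^2\times D^2\) so that \(\ell=\{*\}\times\partial D^2\) and the Seifert
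framing of \(\ell\) in \(L\) is the product framing. By
Proposition~\ref{prop:link}, the framing defined by \(U\) differs from
this by two full twists.

Let \(\rho_\phi\) rotate \(S^2\) through the angle \(\phi\) about the
axis through \(*\). The map
\[
 (\xi,\phi)\longmapsto(\rho_{2\phi}\,\xi,\phi),\qquad
 \xi\in S^2,\quad \phi\in\mathbb R/2\pi\mathbb Z=\partial D^2,
\]
fixes \(\ell\) and changes its framing by two full twists. It extends
over \(S^2\times D^2\), because \(\pi_1(SO(3))\) has order two. After
composing our identification with this map or its inverse, the product
framing is the one defined by \(U\). Now let \(W\) be the product of a
small disc about \(*\) with \(D^2\). Its closed complement is also a
product of two discs.
\end{proof}

We write \(W\) with the factor bounded by \(\ell\) first, and arrange
that \(U\cap W=\partial D^2\times[0,1]\), where \([0,1]\) is a radius of
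the second factor. Define
\[
 X=Z\cup H_e\cup H_\theta,\qquad Y=\cl(Q\setminus X).
\]

\subsection{The upward cancellation}

\begin{proposition}\label{prop:X}
The manifold \(X\) is a \(4\)-ball.
\end{proposition}

\begin{proof}
The \(1\)-handle \(H_e\) is attached to \(Z\) along two \(3\)-balls, its
feet, centred at \(e^0\) and \(e^1\). The attaching circle of
\(H_\theta\) consists of three strands over \(H_e\) and the parts of
\(\theta^0,\theta^1,\theta^2\) outside the feet.

In \(\partial Z\), the annulus \(\cl(U\setminus W)\) is capped off by
\(D^2\times\{1\}\subset\partial W\). The result is an embedded disc
\(\Omega\) with boundary \(\theta^0\), which meets the \(1\)-skeleton of
\(L\) nowhere else. Take a small regular neighbourhood in \(\partial Z\)
of the union of \(\Omega\) and the foot at \(e^0\). This is a \(3\)-ball.
It contains \(\theta^0\), it misses \(\theta^2\) and the other foot, and
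its boundary crosses \(\theta^1\) exactly once. That boundary sphere is
parallel to the boundary of the enclosed foot, so it is isotopic in
\(\partial(Z\cup H_e)\) to the belt sphere of \(H_e\). It meets the
attaching circle of \(H_\theta\) transversely in one point. Hence the two
handles cancel, and \(X\cong Z\).
\end{proof}

\subsection{The downward cancellations}

\begin{proposition}\label{prop:Y}
The manifold \(Y\) is obtained from \(S^1\times D^3\) by attaching one
\(2\)-handle.
\end{proposition}

\begin{proof}
Read the handles downwards. Then \(Y\) consists of \(G\) together with
\begin{align*}
 \text{\(0\)-handles:}&\quad H_{\pC},\ H_{\pD};\\
 \text{\(1\)-handles:}&\quad H_q,\ H_x,\ H_r,\ H_y,\ H_w,\ H_z;\\
 \text{\(2\)-handles:}&\quad H_\eps,\ H_\zeta,\ W,\ H_\eta,\ H_\delta.
\end{align*}
Removing the thin tube \(V\) from \(P\) did not disturb their attaching
regions. By \eqref{eq:pent}, \(H_q\) joins \(G\) to \(H_{\pC}\), and
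\(H_x\) joins \(H_{\pC}\) to \(H_{\pD}\). These are two cancelling pairs.

The handle \(W\) is attached along \(\ell\), which lies on
\(H_{\pD}\cup H_w\) and runs once over \(H_w\). Together with
\eqref{eq:tet}, this gives the following \emph{geometric} numbers of
passages over the other four \(1\)-handles:
\[
\begin{array}{c|cccc}
 & H_r & H_y & H_w & H_z\\ \hline
 H_\eps  & 1 & 0 & 0 & 0\\
 H_\zeta & 1 & 1 & 0 & 0\\
 W       & 0 & 0 & 1 & 0\\
 H_\eta  & 1 & 2 & 1 & 1
\end{array}
\]
The array is lower triangular with ones on the diagonal. We can therefore
attach the pairs \((H_r,H_\eps)\), \((H_y,H_\zeta)\), \((H_w,W)\) and
\((H_z,H_\eta)\) in this order, and each is a cancelling pair when it is
attached. So the union of everything except \(H_\delta\) is PL
homeomorphic to \(G\), which is \(S^1\times D^3\) by Lemma~\ref{lem:G}.
\end{proof}

\subsection{The last handle and standardness}

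We use Gabai's Property~R theorem~\cite[Corollary~8.3]{Gabai}:
\emph{if Dehn surgery on a knot in \(S^3\) yields \(S^1\times S^2\), then
the knot is trivial.} The following consequence is standard; compare
\cite[Corollary~2.2]{Scharlemann} and~\cite{CT}.

\begin{lemma}[One remaining \(2\)-handle]\label{lem:mazur}
If attaching a \(2\)-handle to \(S^1\times D^3\) gives a manifold with
boundary \(S^3\), then that manifold is a \(4\)-ball.
\end{lemma}

\begin{proof}
Surgery on the belt circle of the handle turns \(S^3\) back into
\(S^1\times S^2\). By Property~R the exterior of the belt circle is a
solid torus. This is also the exterior of the attaching circle in
\(S^1\times S^2\). In a genus-one splitting of \(S^1\times S^2\) the
meridians of the two solid tori agree, so two meridian discs form a
sphere that crosses the attaching circle once. This sphere is
nonseparating, hence isotopic to the belt sphere \(\{*\}\times S^2\) of
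the \(1\)-handle. The two handles cancel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:X}, \(X\) is a PL \(4\)-ball, so
\(\partial Y=\partial X\) is a \(3\)-sphere. By Proposition~\ref{prop:Y}
and Lemma~\ref{lem:mazur}, \(Y\) is a PL \(4\)-ball as well. A PL
homeomorphism between the boundaries of two balls extends by coning.
Therefore \(Q=X\cup Y\) is PL homeomorphic to \(S^4\).
\end{proof}

\section{Verification and scope}\label{sec:scope}

All the finite data in the proof are printed here: the gluings in
Appendix~\ref{sec:decode}, the face lists \eqref{eq:pent} and
\eqref{eq:tet}, and Table~\ref{tab:link}. The one numerical fact needed
is that the coefficient in \eqref{eq:two} is even. It can be
cross-checked against the 18 triangles of \(L\) that were not used: with
\(g=2m\), the classes in the table satisfy all of their relations too.
Apart from textbook PL topology, the only outside input to
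Theorem~\ref{thm:main} is Property~R.

We have not identified the exterior of \(S\) with a Cappell--Shaneson
exterior, since the proof does not require it. Nor does the argument
produce an explicit sequence of Pachner moves from \(Q\) to a standard
triangulation, a problem raised in~\cite{FM}.

\appendix
\section{Decoding the signature}\label{sec:decode}

In Regina's signatures~\cite{Burton,Regina}, the characters
\texttt{a}--\texttt{z}, \texttt{A}--\texttt{Z},
\texttt{0}--\texttt{9}, \texttt{+}, \texttt{-} stand for
\(0,\dots,63\), and numbers are written with the least significant digit
first. The string \eqref{eq:sig} splits as
\[
 \texttt{e}\ \mid\ \texttt{AMPc}\ \mid\ \texttt{aabcddd}\ \mid\
 \texttt{+a oa +a Aa 8a Qa ra}.
\]
The first block says that there are four pentachora
\(\Delta_0,\dots,\Delta_3\). The second, read in base four, gives the
actions \(2,2,1,2,1,2,1,2,2,2\). They apply in turn to the first facet
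not yet glued, where facet \(i\) is opposite vertex \(i\). Action \(1\)
glues this facet to a new pentachoron by the identity. Action \(2\)
glues it to an existing pentachoron. The seven destinations
\(0,0,1,2,3,3,3\) form the third block, and the last block gives the
seven permutations by their lexicographic positions
\(62,14,62,26,60,42,17\), counted from zero. The result is:
\begin{center}
\begin{tabular}{@{}ccclc@{}}
\toprule
Facet & Position & Image of \(01234\) & Gluing & Name\\
\midrule
\(0\) of \(\Delta_0\) & 62 & 23104 & \(\Delta_0(2134)\to\Delta_0(1304)\) & \(a\)\\
\(1\) of \(\Delta_0\) & 14 & 03214 & \(\Delta_0(2304)\to\Delta_0(2104)\) & \(b\)\\
\(4\) of \(\Delta_0\) & new & 01234 & \(\Delta_0(2130)\to\Delta_1(2130)\) & \(t\)\\
\(0\) of \(\Delta_1\) & 62 & 23104 & \(\Delta_1(2134)\to\Delta_1(1304)\) & \(p\)\\
\(1\) of \(\Delta_1\) & new & 01234 & \(\Delta_1(2304)\to\Delta_2(2304)\) & \(q\)\\
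\(3\) of \(\Delta_1\) & 26 & 10324 & \(\Delta_1(2104)\to\Delta_2(3014)\) & \(r\)\\
\(0\) of \(\Delta_2\) & new & 01234 & \(\Delta_2(2314)\to\Delta_3(2314)\) & \(y\)\\
\(3\) of \(\Delta_2\) & 60 & 23014 & \(\Delta_2(2014)\to\Delta_3(0234)\) & \(x\)\\
\(4\) of \(\Delta_2\) & 42 & 14023 & \(\Delta_2(2301)\to\Delta_3(0214)\) & \(z\)\\
\(2\) of \(\Delta_3\) & 17 & 03421 & \(\Delta_3(0314)\to\Delta_3(0231)\) & \(w\)\\
\bottomrule
\end{tabular}
\end{center}
Now order the vertices as follows:
\[
 \pA=\Delta_0(21304),\quad \pB=\Delta_1(21304),\quad
 \pC=\Delta_2(23014),\quad \pD=\Delta_3(02314).
\]
Both sides of every gluing in the table are written in these orders. So
all gluings preserve order, and renumbering the vertices gives
\eqref{eq:pent}. As a check, the face vector is \((2,2,8,10,4)\), and
setting \(q=r\) in \(\pC\cup\pD\) gives the gluings of~\cite{BBH}, in
agreement with~\cite[Section~5]{BBS}.

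\end{document}
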